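# A sharp jump in the two-round triangle game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alon, Morris and Samotij determined the completion threshold of the two-round triangle game when the first random graph has density $n^{-2/3}\ll p\ll n^{-3/5}$ or $n^{-3/5}\ll p\ll n^{-1/2}$. They asked what happens for $p=\Theta(n^{-3/5})$ and for $p\ll n^{-2/3}$. We show that the threshold drops from $n^{-9/10}$ to $n^{-6/5}$ within a factor $1+o(1)$ of a critical density lying between $0.94\,n^{-3/5}$ and $1.32\,n^{-3/5}$. We also determine the threshold for all $p\ll n^{-2/3}$.

## 1. Introduction

A red/blue edge-colouring is *valid* if it has no monochromatic triangle. In the two-round game, a player colours $G_1\sim G_{n,p}$. She then sees an independent $G_2\sim G_{n,q}$ and must extend her colouring to a valid colouring of $G_1\cup G_2$. Her optimal winning probability is
$$\mathrm{Win}(p,q)=\mathbb E\,\max_\varphi \mathbb P(\varphi\text{ extends}\mid G_1),$$
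which is non-increasing in $p$ and $q$. We call $q^*=q(n;K_3,p)$ the *completion threshold* if $\mathrm{Win}\to1$ for $q\ll q^*$ and $\mathrm{Win}\to0$ for $q\gg q^*$.

**Previous results.** The threshold for $G_{n,p}$ to have no valid colouring is $n^{-1/2}$ [6, 10]. Friedgut, Kohayakawa, Rödl, Ruciński and Tetali [8] introduced the game. Their work gives $q^*=n^{-2/3}$ for $p=\Theta(n^{-2/3})$; see [2, Remark 3.7]. They also treated $p=\Theta(n^{-1/2})$, and Conlon, Das, Lee and Mészáros [5] extended that result to other graphs.

To my knowledge, the best result for triangles is that of Alon, Morris and Samotij [2, Theorem 1.4]:
$$q^*=n^{-3}p^{-7/2}\ \text{ if } n^{-2/3}\ll p\ll n^{-3/5},\qquad q^*=n^{-6}p^{-8}\ \text{ if } n^{-3/5}\ll p\ll n^{-1/2}.$$
For $p=\Theta(n^{-3/5})$, their Theorems 3.8 and 4.6 leave a polynomial gap:
$$\mathrm{Win}\to1\ \text{ if } q\ll n^{-6/5},\qquad \mathrm{Win}\to0\ \text{ if } q\gg n^{-9/10}.\tag{1}$$
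They pose this window and the range $p\ll n^{-2/3}$ as open problems.

**Theorem 1.** *There is a sequence $\hat p=\hat c(n)\,n^{-3/5}$, with $0.94\le \hat c(n)\le1.32$ for large $n$, such that for every fixed $\gamma>0$,*
$$q(n;K_3,p)=\begin{cases}n^{-1/2}& \text{if } p\le n^{-5/6},\\ n^{-4/3}p^{-1}& \text{if } n^{-5/6}\le p\le n^{-2/3},\\ n^{-3}p^{-7/2}& \text{if } n^{-2/3}\le p\le(1-\gamma)\hat p,\\ n^{-6}p^{-8}& \text{if } (1+\gamma)\hat p\le p\ll n^{-1/2}.\end{cases}$$

The first two regimes, the sharpness of the jump and the bounds on its location are new. The only densities $p\ll n^{-1/2}$ not covered are $p=(1+o(1))\hat p$. We do not prove that $\hat c(n)$ converges.

**Method and credit.** The main step turns a colouring with $o(n^{6/5})$ obstructions into one with at most $n^{9/10}$, at a slightly smaller density. It has three parts.

- We couple the colouring problem with a random Boolean formula, using Riordan's sequential method [11].
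- An interpolation in the spirit of [3, 7] shows that near-solutions tolerate many prescribed red edges.
- We use this tolerance to remove defects one at a time. This adapts ideas from random $k$-SAT: clause replacement and deletion delays [1, 4, 13], and changing a deletion budget in unit steps [14, §5].

We use the inequalities of Chernoff, Harris and Janson in their standard forms and ignore rounding. A *cherry* is a path with two edges.

## 2. The range $p\ll n^{-2/3}$

### 2.1 The player loses above the threshold

If $q\gg n^{-1/2}$, then a.a.s. $G_2$ has no valid colouring. So let $p\ge n^{-5/6}$ and $q\gg n^{-4/3}/p$, and put $d=np/3$.

A.a.s. $G_1$ has minimum degree at least $2d$ and codegrees at most $10$. Given any colouring, each vertex $v$ has a set $S_v$ of $d$ neighbours joined to it in one colour. A triangle of $G_2$ inside $S_v$ prevents an extension, since all three of its edges must take the other colour.

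There are $\Theta(nd^3)$ triples contained in some $S_v$, and each pair lies in at most $10d$ of them. Let $X$ count those that span a triangle of $G_2$. Then $\mathbb EX=\Theta(n^4p^3q^3)\to\infty$ and
$$\operatorname{Var}X\le(1+30dq^2)\,\mathbb EX=o((\mathbb EX)^2),$$
because $nd^2q\to\infty$. Hence $\mathrm{Win}\to0$.

### 2.2 The player wins below the threshold

Replacing $q$ by $\max\{p,q\}$, we may assume $p\le q\ll n^{-1/2}$ and $z:=n^{4/3}pq\to0$. Call the edges of $G_1$ *old* and those of $G_2\setminus G_1$ *new*.

A graph is *triangle-connected* if it is the union of a family of triangles that is connected under sharing edges. Put $x(J)=e(J)-2v(J)+3$. A triangle-connected graph can be built from any of its subgraphs having an edge by steps of two kinds:

1. Join a new vertex to both ends of an existing edge. This preserves $x$.
2. Add an edge between existing vertices. This increases $x$ by one.

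**Claim.** A.a.s. $G_1\cup G_2$ has no triangle-connected subgraph with $v$ vertices and $k$ old edges such that

(a) $x\ge3$; or (b) $x=2$, $k\ge2$; or (c) $x=1$, $k\ge3$; or (d) $x=0$, $k\ge5$, $v\ge6$.

*Proof.* Build the subgraph from one edge, stopping if $x$ reaches $3$. This gives at most $C^v$ isomorphism types: a plane forest on the edge set encodes the steps of the first kind, and at most six vertices encode the others.

Put $\theta=nq^2\to0$ and $r=p/q\le1$, so that $z=\theta rn^{1/3}$. The expected number of such graphs with given $v,x$ and $k\le5$ designated old edges is at most
$$C_1^v\,n^vq^{2v-3+x}r^k=C_1^v\,\theta^{v-(3-x)/2}\,n^{(3-x)/2}\,r^k.$$
Sum over $v\ge4$ in cases (a)–(c) and over $v\ge6$ in case (d). The sums are $O(\theta^4)$, $O(z^{3/2})$, $O(z^3)$ and $O(z^{9/2})$, respectively. ∎

A.a.s. $G_1$ has a valid colouring. Choose one in which every edge outside all triangles is blue. We show that it extends whenever the claim holds.

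Otherwise, take a minimal family $\mathcal F$ of triangles that cannot all be made non-monochromatic, and let $F$ be its union. By minimality:

- each member has a new edge;
- each new edge of $F$ lies in at least two members;
- $\mathcal F$ is connected under sharing edges.

Form $F^+$ by adding an old triangle through each red old edge of $F$. This graph is also triangle-connected.

We use the following observation.

$(*)$ The edges at a vertex $v$ of degree at most three can be coloured so that no triangle through $v$ is monochromatic, whatever the other colours are.

Indeed, we may suppose the neighbours span a triangle $abc$. If it is monochromatic, use the other colour at $v$. If only $ab$ and $bc$ share a colour, give that colour to $va,vc$ and the other colour to $vb$.

By (a), every subgraph of $F$ has average degree less than four. So $F$ has a valid colouring by $(*)$. Swapping the colours can accommodate one old edge, so $F$ has at least two. By (b), $x(F^+)\le1$.

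**Case $x(F^+)=1$.** By (c), $F^+$ has exactly two old edges. Hence both are blue and $F=F^+$. A vertex meeting $j$ old edges has degree at least $4-j$. For $j=0$ this follows from $(*)$ and minimality, and for $j=1$ it holds because a new edge lies in two triangles. Since $2e(F)=4v(F)-4$, equality holds at every vertex.

A vertex with $j=1$ has degree three, and both its new edges lie in two triangles. It therefore lies in a $K_4$ containing its old edge. Both ends of that edge have degree at least three, so no vertex has $j=2$. Thus the old edges are disjoint and $F$ has minimum degree three. As $F$ is built from this $K_4$ by steps of the first kind only, $F=K_4$. Colouring its four new edges red gives a contradiction.

**Case $x(F^+)=0$.** Both $F$ and $F^+$ are built from an edge by steps of the first kind. So each has $v-2$ triangles, and its triangle–edge incidence graph is a tree. It follows that $|\mathcal F|=v(F)-2$ and that $F$ has at most $|\mathcal F|-1$ new edges. Hence $F$ has at least $v(F)$ old edges, and (d) gives $|\mathcal F|\in\{2,3\}$.

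Some old edge of $F$ is red, since otherwise we could colour the at most two new edges red. If $|\mathcal F|=2$, one member must have two red old edges, and these lie in different old triangles. In either case $F^+$ has at least four triangles. It then has at least six vertices and seven old edges, contradicting (d).

This proves Theorem 1 for $p\ll n^{-2/3}$.

## 3. The critical window

From now on,
$$m=n^{1/5},\qquad N=m^6=n^{6/5},\qquad p=cm^{-3},\qquad c\in[1/2,2],\qquad G=G_c\sim G_{n,p}.$$
Thus $np^2=c^2/m$ and $p^2=c^2/N$. All estimates are uniform in $c$. A.a.s. $G$ has a valid colouring and satisfies:

- **(T1)** Degrees are at most $2np$, codegrees are at most $10$, and any $z$ vertices span at most $z^2p+6z\log n$ edges.
- **(T2)** Each vertex lies in $O(m)$ triangles, and any two vertices are joined by $O(m)$ paths of length three.

Property (T1) follows from Chernoff and union bounds. Property (T2) is a case of Spencer's theorem on extension counts [12].

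### 3.1 Split cycles

A *split cycle* is a 4-cycle made of a red cherry and a blue cherry. Let $\mathrm{sp}(G)$ be the least number of split cycles in a valid colouring, or $\infty$ if there is none. This parameter is increasing in $G$.

A colouring is *$D$-good* if it is valid, has red degrees at most $Dm$, and has at most $n^{9/10}$ split cycles. The next lemma follows the approach of [2, 8].

**Lemma 2.** *Fix $D,\varepsilon>0$.*

*(a) If $q\ll n^{-9/10}$, then $\mathrm{Win}(p,q)\ge\mathbb P(G\text{ has a $D$-good colouring})-o(1)$.*

*(b) If $q\gg n^{-6/5}$, then $\mathrm{Win}(p,q)\le\mathbb P(\mathrm{sp}(G)\le\varepsilon N)+o(1)$.*

*Proof.* (b) A pair joined by both a red and a blue cherry cannot be coloured. By (T1), each such pair accounts for at most $25$ split cycles. Any fixed set of $\varepsilon N/25$ pairs a.a.s. meets $G_2$.

(a) Start from a $D$-good colouring. Colour the new edges in turn, using red only when blue would complete a blue triangle. Every new red edge then has its ends joined by a blue cherry. We bound the expected number of configurations that can give a red triangle, using $q\ll m^{-4.5}$.

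Suppose the triangle has one new edge. If its blue cherry is old, the bound is $n^{9/10}q=o(1)$. Otherwise, as there are $O(m^7)$ old red cherries, the bound is $O(m^7q(npq+nq^2))=o(1)$.

Suppose the triangle $xyz$ has new edges $xz,yz$, with blue cherries $xaz,ybz$.

- If $a=b$, the bound is $O(n^4p^4q^2)=o(1)$.
- If $a\ne b$ and another of the seven edges is new, it is $O(n^5p^4q^3)=o(1)$.
- Otherwise there are $O(N)$ choices for $xy$ and, by (T1) and (T2), $O(m^3)$ for the old path $xazby$. The bound is $O(m^9q^2)=o(1)$. ∎

### 3.2 A random formula

Think of "true" as "red". Each variable has a *location* $xy$ with $x,y\in[n]$, where $x=y$ is allowed. It has two *ends*: one with base $x$ and tip $y$, and one with base $y$ and tip $x$.

Given rates $\lambda_0,\lambda$ and a multigraph $P$ on $[n]$, generate the formula $\Phi(\lambda_0,\lambda,P)$ as follows.

- Each edge of $P$ is the location of a *pinned* variable.
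- Each triangle $xyz$ of $K_n$ receives $\mathrm{Po}(\lambda_0)$ *root clauses* $b\vee b'\vee b''$. Each has three new variables, located at $xy,yz,zx$.
- A *site* is a triple $(\zeta,\zeta',w)$, where $w\in[n]$ and $\zeta,\zeta'$ are ends with the same base, possibly equal. Let $a,a'$ be their variables and $x,y$ their tips. The site receives $\mathrm{Po}(\lambda/2)$ clauses
$$\neg a\vee\neg a'\vee b\vee b'.$$
Each has two new variables $b,b'$, located at $xw,yw$.

The last rule is applied recursively, and all Poisson counts are independent. The negated variables of a clause are its *parents*, and the others are its *children*.

Pinned variables and root clauses have depth $0$. Any other clause has depth one more than its deepest parent. Children have the depth of their clause. Adding or deleting a clause always includes everything descended from it. Write
$$\Phi_c(P)=\Phi\bigl(-\log(1-p^3),\,-\log(1-p^2),\,P\bigr),\qquad \Phi_c=\Phi_c(\emptyset).$$

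An assignment must make all pinned variables true. Its *cost* is the number of violated clauses. Let $\mathrm{opt}_B$ be the least cost of an assignment with at most $B$ true unpinned variables. We record four facts.

**(F1)** Adding a clause raises $\mathrm{opt}_B$ by $0$ or $1$, since all new variables can be made false. In particular, $\mathbb E\,\mathrm{opt}_B$ is increasing in the rates.

**(F2)** Making an unpinned variable false raises the cost by at most one. Call an assignment *tidy* if each clause has at most one true child, and has none unless all its parents are true. Falsifying superfluous children in order of depth makes any assignment tidy without violating a new clause.

**(F3)** Suppose an assignment has at most $B$ true unpinned variables and violates $f$ clauses of depth at most $\ell$. Choose a depth $j\in[1,\ell]$ with at most $B/\ell$ true variables, and falsify all variables of depth at least $j$. The resulting total cost is at most $f+B/\ell$.

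**(F4)** Put $h=\lfloor\frac12\log_2\log n\rfloor$ and suppose $\Delta(P)\le m$. In $\Phi_c(P)$, let $d_j$ be the largest number of ends of depth at most $j$ with a common base, or $m$ if that is larger. Given these depths, the number of clauses of depth $j+1$ with a child at a given vertex is Poisson with mean $O(d_j^2/m)$. Hence, for an absolute constant $M$, a.a.s.
$$d_j\le M^{2^j}m\le m^{1+o(1)}\qquad\text{for all } j\le h.$$
The same induction bounds all moments of $d_j/m$ for fixed $j$. So the expected number of clauses of depth at most $j$ is $O_j(N)$.

The following two propositions are proved in Sections 4–8.

**Proposition 3.** *For all $\alpha,\eta>0$ there is $\varepsilon>0$ such that, for large $n$, if $\mathbb P(\mathrm{sp}(G_c)\le\varepsilon N)\ge\alpha$, then $\mathbb E\,\mathrm{opt}_{20N}\Phi_c\le\eta N$ and $c^5<4$.*

**Proposition 4.** *For all $\alpha,\gamma\in(0,1)$ there are $\eta,D>0$ such that, for large $n$, if $(1+\gamma)c\le2$ and $\mathbb E\,\mathrm{opt}_{20N}\Phi_{(1+\gamma)c}\le\eta N$, then $G_c$ has a $D$-good colouring with probability at least $1-\alpha$.*

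### 3.3 Proof of Theorem 1

Define $\hat c=\hat c(n)$ by $\mathbb P(\mathrm{sp}(G_{n,\hat cn^{-3/5}})\le n)=1/2$. Since $1.32^5>4$, Proposition 3 gives $\hat c\le1.32$ for large $n$.

For the lower bound, fix $c$ with $c^5<3/4$. Go through $\Phi_c$ by depth, and make a uniformly random child true in each clause whose parents are all true. By induction and Chernoff bounds, for fixed $j$ a.a.s. every vertex is the base of $(a_j+o(1))m$ true ends of depth at most $j$, where
$$a_0=c^3/3,\qquad a_{j+1}=c^3/3+c^2a_j^2.$$
Since $4c^5/3<1$, this sequence converges to a limit at most $1/(2c^2)\le2$. Stopping after depth $j$ leaves $(a_{j+1}-a_j+o(1))N/2$ violated clauses. Also, $\mathrm{opt}_{20N}$ never exceeds the number of root clauses. Hence $\mathbb E\,\mathrm{opt}_{20N}\Phi_c=o(N)$. As $0.94^5<3/4$, Proposition 4 gives $\hat c\ge0.94$ for large $n$.

Now fix $\gamma<1/4$ and $\alpha>0$. For every $\varepsilon>0$ and large $n$, we have $\mathbb P(\mathrm{sp}(G_{\hat c})\le\varepsilon N)\ge1/2$. The two propositions therefore give a constant $D$ such that $G_{\hat c/(1+\gamma)}$ has a $D$-good colouring with probability at least $1-\alpha$. Since $\alpha$ is arbitrary, Lemma 2(a) and monotonicity give
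$$\mathrm{Win}(p,q)\to1\qquad\text{if } p\le(1-\gamma)\hat p\text{ and } q\ll n^{-9/10}.$$

Next, there is $\varepsilon>0$ such that $\mathbb P(\mathrm{sp}(G_{(1+\gamma)\hat c})\le\varepsilon N)<\alpha$ for large $n$. Otherwise the propositions would give $\mathrm{sp}(G_{\hat c})\le n^{9/10}$ with probability at least $2/3$, contrary to the definition of $\hat c$. By Lemma 2(b),
$$\mathrm{Win}(p,q)\to0\qquad\text{if } p\ge(1+\gamma)\hat p\text{ and } q\gg n^{-6/5}.$$

Together with (1), this proves the theorem for $p=\Theta(n^{-3/5})$. After passing to subsequences, Section 2 and the results quoted in Section 1 cover all other cases. ∎

## 4. Finding the formula in the graph

Fix a graph $Z$ with $\Delta(Z)\le m\log^4n$. We explore $G$ while maintaining a graph $Y$, initially $Z$, with $Y\setminus Z\subseteq G$. A *short cycle* has length three or four.

A *slot* is one of the following:

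- a triangle $A$ of $K_n$;
- a cherry $xvy$ of $Y$ together with $A=\{xw,wy\}$, where $w\notin\{x,v,y\}$.

A slot is *fresh* if the two vertices of each pair in $A$ are at distance at least four in $Y$, and its cherry, if any, lies in no short cycle of $Y$.

To *probe* a fresh slot, ask whether $A\subseteq G$. If so, the probe *succeeds*: we add $A$ to $Y$ and call the triangle $A$, or the cycle $xvyw$, a *cell*. Probing a slot that is not fresh does nothing. No slot is probed twice.

Our explorations will a.a.s. keep $\Delta(Y)\le\Delta_*:=m^{1.01}$. We abort if a stated degree bound fails, and all estimates refer to the exploration before that time. The *history* includes any auxiliary randomness used.

**Lemma 5.**

*(a) Every short cycle of $Y$ is a cell or lies in $Z$.*

*(b) Given the history, any edge set $A$ disjoint from $Y\setminus Z$ lies in $G$ with probability at most $p^{|A|}$. A fresh slot succeeds with probability at least $(1-O(m^{-0.98}))p^{|A|}$.*

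*(c) Call a slot* missed *if $A\subseteq G\cup Z$ but $A\not\subseteq Y$. Let $S\subseteq Y$ be determined by the history, with $\Delta(S)\le d$, and suppose all slots on its cherries have been probed. If $\xi$ of its cherries lie in short cycles of $Y$, the conditional expected number of missed slots on cherries of $S$ is $O(d^2m^{3.01}+\xi/m)$.*

*(d) If all triangle slots have been probed, the conditional expected number of triangles of $G$ that are not cells is $O(m^{5.01})$.*

*Proof.* (a) For a fresh slot, the only short cycle of $Y\cup A$ that meets $A$ is the slot's own cycle.

(b) The history says that $Y\setminus Z$ is present and that certain *failed* sets $A'$ are not wholly present. Harris's inequality gives the upper bound.

For the lower bound, let $\mathcal D_0$ and $\mathcal D_1$ be the conditions coming from failed sets disjoint from $A$ and meeting $A$, respectively. With $Y\setminus Z$ fixed as present, Harris's inequality gives
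$$\mathbb P(A\subseteq G\mid\mathcal D_0,\mathcal D_1)\ge p^{|A|}\,\mathbb P(\mathcal D_1\mid A\subseteq G,\mathcal D_0)\ge p^{|A|}\Bigl(1-\sum_{A'\cap A\ne\emptyset}p^{|A'\setminus(A\cup Y)|}\Bigr).$$
No exponent is zero, since the failed slot would then give a second short cycle of $Y\cup A$ meeting $A$.

A given pair lies in at most $2\Delta_*^2$ failed sets from cherry slots. It lies in at most $n$ triangles, of which $O(\Delta_*)$ have another edge in $A\cup Y$. So the sum is $O(\Delta_*^2p+np^2)=O(m^{-0.98})$.

(c) A missed slot was not fresh when probed, so it is not fresh now. There are $O(nd^2\Delta_*^3+\xi n)$ non-fresh slots with $A\cap Y=\emptyset$, each missed with probability at most $p^2$. There are $O(nd^2\Delta_*)$ slots with $|A\cap Y|=1$, each missed with probability at most $p$.

(d) Triangles with $0,1,2,3$ edges in $Y$ contribute, respectively,
$$O(n^2\Delta_*^3p^3),\qquad O(n^2\Delta_*p^2),\qquad O(n\Delta_*^2p),\qquad O(n\Delta_*^2p^3).$$
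Here we used that the first kind are not fresh and the last kind lie in $Z$. ∎

**Lemma 6.** *Suppose that $\Delta(Y)\le2m\log^4n$, that $P\subseteq Y$ has $\Delta(P)\le m$, and that only slots on cherries of $P$ have been probed. Let $\Phi^-$ be $\Phi_c(P)$ with the clauses having two pinned parents deleted.*

*One can generate $\Phi^-$ jointly with further probes, and declare some clauses of depth at most $h$* realised*, so that the following hold. Pinned variables and children of realised clauses are also called realised.*

*(a) Realised clauses have realised parents and correspond bijectively to the new cells. Their variables are located at the edges of the cell. Distinct realised variables have distinct locations.*

*(b) All triangle slots are probed. So are all slots on cherries formed by two realised variables of depth less than $h$, not both pinned.*

*(c) A.a.s. at most $m^{5.05}$ clauses of depth at most $h$ are unrealised.*

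*Proof.* Probe the slots in (b) in order of depth. Each corresponds to a triangle, or to two sites $(\zeta,\zeta',w)$ and $(\zeta',\zeta,w)$. Its number of clauses is Poisson and is positive with probability exactly $p^{|A|}$.

By Lemma 5(b), we can generate these clauses with the correct conditional law so that there is at least one whenever the probe succeeds. In that case, declare one of them realised. Generate all other counts independently. This gives (a) and (b), and (F4) bounds $\Delta(Y)$.

The expected numbers of unrealised clauses with no unrealised parent are bounded as follows.

| Reason | Bound |
|---|---|
| $\zeta=\zeta'$, or $w$ lies on the cherry | $O(n^2\Delta_*p^2)=O(m^{5.01})$ |
| The distance condition fails | $O(n\Delta_*^5p^2+n^2\Delta_*^3p^3)=O(m^{4.05})$ |
| The cherry lies in a short cycle | $O(n\Delta_*\cdot np^2)=O(m^{5.01})$ |
| The slot is fresh | $O((n^3p^3+n^2\Delta_*^2p^2)m^{-0.98})=O(m^{5.04})$ |

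In the third row, the cherry has an edge outside $Z$, so the cycle is one of at most $n\Delta_*$ cells. The fourth row uses Lemma 5(b).

By (F4), a variable of depth at most $j$ is a parent of $O(M^{2^j})$ clauses of depth $j+1$ in conditional expectation. Including descendants therefore multiplies the total by at most $\prod_{j\le h}O(M^{2^j})=n^{o(1)}$. Markov's inequality gives (c). ∎

## 5. Proof of Proposition 3

The next lemma uses the scheme of [2, §4.3], simplified by orienting the edges.

**Lemma 7.** *A.a.s. every colouring of $G$ with at most $N$ split cycles has a colour class with at most $N\log^2n$ edges.*

*Proof.* By [2, Proposition 4.3], for fixed $\beta>0$ and $n^{-2/3}\ll p\ll n^{-1/2}$, a.a.s. every colouring with at least $\beta n^2p$ edges of each colour has $\Omega(n^4p^4)$ split cycles. As $n^4p^4\gg N$, it remains to exclude a colour class $S$ with $t$ edges, where $N\log^2n\le t\le\beta n^2p$.

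Fix such a graph $S\subseteq K_n$ satisfying (T1). A subgraph with $z$ vertices and minimum degree $k$ has $kz/2\le\min\{t,\ z^2p+6z\log n\}$, which implies $k\le3\sqrt{tp}$. So $S$ has an orientation with out-degrees at most $3\sqrt{tp}$.

At each vertex, form as many disjoint groups of $g=t/(2n)$ incoming edges as possible. At least $t/2$ edges are grouped. Let $\Pi$ be the graph joining any two tails in a common group. The codegree bound and the orientation give
$$e(\Pi)\ge t^2/(100n),\qquad \Delta(\Pi)\le3g\sqrt{tp}.$$

Let $X$ count the cherries $xwy$ of $G\setminus S$ with $xy\in\Pi$. If $S$ is a colour class, these give distinct split cycles. We have $\mu:=\mathbb EX\ge t^2p^2/200>2N$. Each pair lies in at most $2\Delta(\Pi)$ of the potential cherries. Janson's inequality gives, for an absolute $\theta>0$,
$$\mathbb P(X\le N)\le\exp\Bigl(-\frac{\mu}{8(1+4\Delta(\Pi)p)}\Bigr)\le\exp\Bigl(-\theta t\min\bigl\{tp^2,\sqrt{n^2p/t}\bigr\}\Bigr).$$

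This event is independent of $S\subseteq G$. The expected number of $t$-edge subgraphs of $G$ is at most $(en^2p/t)^t$. Since $tp^2\ge\frac14\log^2n$, for small $\beta$ the union bound is at most $\sum_te^{-t}=o(1)$. ∎

*Proof of Proposition 3.* Put $\varepsilon=\min\{\eta/6,10^{-5}\}$ and apply Lemma 6 with $Z=P=\emptyset$.

Suppose $\mathrm{sp}(G)\le\varepsilon N$ and the a.a.s. conclusions of Lemmas 6 and 7 hold. Take an optimal valid colouring and call its smaller class red. Make a variable true exactly when it is realised and located at a red edge. A violated realised clause gives a split cell.

After tidying, we have an assignment with at most $N\log^2n$ true variables that violates at most $2\varepsilon N$ clauses of depth at most $h$. Let $x_jN$ be its number of true variables of depth at most $j$. We claim that a.a.s. every such assignment satisfies
$$\tfrac74c^2x_j^2\le2.78\,x_{j+1}-0.278\,c^3+20\varepsilon\qquad(j<h).\tag{2}$$

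Fix $j<h$ and let $T$ be the number of root clauses. For a tidy assignment $\sigma$ of the variables of depth at most $j$, consider the sites whose two ends are true. Let $\Lambda$ be their total rate and $r$ their number of clauses. By Cauchy–Schwarz,
$$\Lambda\ge\tfrac12p^2(2x_jN)^2=2c^2x_j^2N.$$

Generate a random $\sigma$ depth by depth. Each clause with all parents true chooses no child with probability $0.001$, and otherwise chooses a uniformly random child to be true. Since $\mathbb E\,8^{-\mathrm{Po}(s)}=e^{-7s/8}$, successive conditioning gives $\mathbb E[8^{-r}e^{7\Lambda/8}]=1$.

Given the formula, a particular $\sigma$ violating $f$ clauses of depth at most $j$ is generated with probability at least $3^{-T}2^{-r}\,0.999^{T+r}\,1000^{-f}$. By Markov's inequality, a.a.s. for all $j<h$ and all tidy $\sigma$,
$$\tfrac78\Lambda\le\log n+T\log3+r\log16+0.0011(T+r)+7f.$$
The right side is at most $\log n+2.78(T+r)-1.67\,T+7f$. For our assignment, $T+r\le(x_{j+1}+2\varepsilon)N$ and $f\le2\varepsilon N$. Also $T=(c^3/6+o(1))N$ a.a.s. This proves (2).

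Inequality (2) implies $x_{j+1}\ge x_j^2/10$. If $x_{\lfloor h/2\rfloor}\ge20$, then $x_h\ge2^{2^{h/2}}>\log^2n$, which is impossible. So $x_{\lfloor h/2\rfloor}<20$, and some $j<h/2$ has $x_{j+1}-x_j=O(1/h)$. For this $j$, maximising the quadratic in (2) gives
$$0.278\,c^3\le\frac{2.78^2}{7c^2}+20\varepsilon+o(1).$$
Hence $c^5<4$.

Finally, put $\ell=\lceil60/\eta\rceil$. Let $W$ be the least number of violated clauses of depth at most $\ell$, over assignments with at most $20N$ true variables. We have shown that $\mathbb P(W\le2\varepsilon N)\ge\alpha-o(1)$.

For independent $X_i\sim\mathrm{Po}(s_i)$, the Poincaré inequality [9, Chapter 18] states that
$$\operatorname{Var}f(X)\le\sum_is_i\,\mathbb E\bigl(f(X+\mathbf e_i)-f(X)\bigr)^2.$$
Adding a clause changes $W$ by at most one, so (F4) gives $\operatorname{Var}W=O_\ell(N)$. Chebyshev's inequality yields $\mathbb EW\le(2\varepsilon+o(1))N$. By (F3),
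$$\mathbb E\,\mathrm{opt}_{20N}\Phi_c\le\mathbb EW+20N/\ell\le\eta N.\qquad∎$$

## 6. The cost of pinned variables

**Lemma 8.** *Fix $\gamma\in(0,1)$ and a sufficiently small $u>0$. If $(1+\gamma)c\le2$ and $\Delta(P)\le um$, then for large $n$,*
$$\mathbb E\,\mathrm{opt}_{21N}\Phi_c(P)\le\mathbb E\,\mathrm{opt}_{20N}\Phi_{(1+\gamma)c}+O(\gamma^{-3}u^4N).$$

*Proof.* Keep the root rate $\lambda_0$ of $\Phi_c$ fixed. Let $\Psi(\lambda,\nu)$ be $\Phi(\lambda_0,\lambda,\emptyset)$ with additional *unit clauses*. For each ordered pair $(y,w)$ there are $\mathrm{Po}(\nu)$ of these. Each consists of one new unpinned variable of depth $0$, located at $yw$.

We first prove that, for all $\lambda$ and $B$, if $\Delta(P)\le d$ then
$$\mathbb E\,\mathrm{opt}_B\Phi(\lambda_0,\lambda,P)\le\mathbb E\,\mathrm{opt}_B\Psi\bigl((1+\gamma)\lambda,\nu\bigr),\qquad \nu=\lambda d^2/\gamma.\tag{3}$$

Interpolate over $s\in[0,1]$ with the following rates:

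- $(1+\gamma s)\lambda/2$ for sites with no pinned end;
- $(1-s)\lambda/2$ for all other sites;
- $s\nu$ for unit clauses at each ordered pair.

Let $f(s)$ be the expected optimum. Its values at $0$ and $1$ are the two sides of (3).

A tidy assignment with at most $B$ true unpinned variables has none deeper than $B$. So $\mathrm{opt}_B$ depends only on depths up to $B+1$. For fixed $n$, the number of sites at these depths has finite moments of all orders. The usual differentiation formula for Poisson rates therefore applies: $f'(s)$ is the expected sum, over sites and ordered pairs, of the derivative of the rate times the increase caused by adding one clause there.

Condition on the formula at time $s$. Call a variable, and its ends, *frozen* if it is true in every optimal assignment. Let $\beta(y,w)$ be the probability that adding a unit clause at $yw$ raises the optimum. This probability is over the descendants of the new clause.

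Add a clause at a site $(\zeta,\zeta',w)$ with tips $x,y$. If one parent is not frozen, the optimum does not rise. If both are frozen, the optimum stays the same exactly when some optimal assignment extends, with one of the two children true, without violating a new clause. In such an extension we may make the other child and all its descendants false.

Whether a given child can be used thus depends only on those of its descendants that do not descend from the other child. These two families are independent. Each has the law of the descendants of a unit clause at the same location. So, when both parents are frozen, the optimum rises with probability exactly $\beta(x,w)\beta(y,w)$.

Let $g_{vw}$ be the sum of $\beta(\mathrm{tip}(\zeta),w)$ over frozen unpinned ends $\zeta$ with base $v$. Let $k_{vw}$ be the same sum over pinned ends. Then
$$f'(s)=\mathbb E\Bigl[\frac\lambda2\sum_{v,w}\bigl(\gamma g_{vw}^2-2g_{vw}k_{vw}-k_{vw}^2\bigr)+\nu\sum_{y,w}\beta(y,w)\Bigr].$$
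Now $\gamma g^2-2gk-k^2\ge-2k^2/\gamma$, and
$$\sum_{v,w}k_{vw}^2\le d\sum_{v,w}k_{vw}\le d^2\sum_{y,w}\beta(y,w).$$
Hence $f'\ge0$, proving (3).

Apply (3) to $\Phi_c(P)$ with $d=um$ and $B=21N$. Let $P'$ be the multigraph of locations of the resulting unit clauses. With probability $1-n^{-\omega(1)}$,
$$\Delta(P')\le d':=3n\nu=O(u^2m/\gamma),$$
and then $e(P')\le N$. The exceptional event contributes $o(1)$ to the expected optimum, which is at most the number of clauses of depth $0$.

Pinning the unit variables bounds the optimum by $\mathrm{opt}_{20N}\Phi(\lambda_0,(1+\gamma)\lambda,P')$. Apply (3) again, with $d'$. The expected number of unit clauses is now
$$n^2(1+\gamma)\lambda d'^2/\gamma=O(\gamma^{-3}u^4N).$$
By (F1), deleting them changes the optimum by at most their number. What remains is $\Phi(\lambda_0,(1+\gamma)^2\lambda,\emptyset)$, whose rates are at most those of $\Phi_{(1+\gamma)c}$. ∎

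## 7. Removing defects

A *cluster* of a graph is a maximal triangle-connected subgraph. Clusters are edge-disjoint. A cluster is *small* if it has at most three triangles, and *bad* in a colouring if it contains a monochromatic triangle.

A *book* consists of triangles, its pages, sharing one edge, its spine. The *fan* is a path $abcd$ together with a vertex $v$ joined to all four. Every small cluster is a book with at most three pages or a fan.

An *$L$-test* is a copy in $K_n$ of the disjoint union of a book with $L\ge3$ pages and a fan. It carries a prescribed valid colouring: the spine, $vb$ and $cd$ are red, and all other edges are blue. A colouring *fails* the test if it disagrees with this prescription.

Fix $D$, an integer $b$, and a list $\mathcal B$ of tests. For a graph $H$ and another list $\mathcal T$, consider colourings of the union of $H$ and all tests in $\mathcal B$ and $\mathcal T$. Such a colouring is *admissible* if:

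- red degrees are at most $Dm$;
- there are at most $m^{4.46}$ split cycles;
- it fails at most $m^3$ tests of $\mathcal B$ and at most $b$ tests of $\mathcal T$.

Its *defect* is the number of bad small clusters of $H$ plus the number of failed tests of $\mathcal T$. Let $\mathrm{def}(H,\mathcal T)$ be the least defect of an admissible colouring, or $\infty$ if there is none. Removing tests from $\mathcal T$ cannot increase it.

**Lemma 9.** *Let $\mathcal T=(T_1,\dots,T_t)$ be independent uniformly random $L$-tests, independent of $G$, where $t\le N$ and $3\le L\le m$. If $2b\le k_1\le N$, then*
$$\mathbb P\bigl(\mathrm{def}(G,\mathcal T)\le k_1\text{ and }\mathrm{def}(G,\emptyset)>2b\bigr)=O\Bigl(\frac{N^{2/3}k_1^{1/3}}t+\frac{N\log^2n}{tL}\Bigr).$$
*The implied constant is absolute.*

*Proof.* Write $\mathcal T_{\le i}$ for the first $i$ tests. Let $\tau_k(H)$ be the number of $i\in\{0,\dots,t\}$ with $\mathrm{def}(H,\mathcal T_{\le i})\le k$. These indices form an initial segment. Fix $k>2b$ and $s\ge1$, and write $\tau=\tau_{k-1}$.

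**Step 1: deleting a cluster.** Suppose $\tau_k(G)>\tau(G)+s$. At index $\tau_k(G)-1$ there is an admissible colouring of defect exactly $k$. It has at least $k-b\ge k/2$ bad small clusters. Deleting the edges of any such cluster $K$ lowers the defect, so $\tau(G-K)\ge\tau_k(G)>\tau(G)+s$.

Count these clusters and rename $G-K$ as $G$. This gives
$$\frac k2\,\mathbb P\bigl(\tau_k(G)>\tau(G)+s\bigr)\le\sum_K\Bigl(\frac p{1-p}\Bigr)^{e(K)}\mathbb P(\mathcal E_K).\tag{4}$$
Here $K$ ranges over copies of small clusters in $K_n$. The event $\mathcal E_K$ says that $K$ is edge-disjoint from $G$, is a cluster of $G+K$, and satisfies $\tau(G)>\tau(G+K)+s$.

**Step 2: fatal tests.** Call a test $T$ *fatal at $i$* if appending it to $\mathcal T_{\le i}$ makes the least defect for $G$ at least $k$. Let $\kappa_i$ be the proportion of such tests. Put $i^*=\tau(G)-s-1$ and $\kappa=\kappa_{i^*}$, with $\kappa=0$ if $i^*<0$.

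For $0<r\le1$, the first index $i_0$ with $\kappa_{i_0}\ge r$ is a stopping time. If $\kappa\ge r$, then $i_0+s\le\tau(G)-1$, so none of the next $s$ tests is fatal at $i_0$. Thus $\mathbb P(\kappa\ge r)\le(1-r)^s$, and
$$\mathbb E\kappa\le1/s,\qquad \mathbb E\kappa^{3/2}=O(s^{-3/2}).\tag{5}$$

Call $K$ *fatal* if every test containing it is fatal at $i^*$. The event $\mathcal E_K$ implies that $i^*\ge0$ and that $K$ is fatal. Indeed, suppose a test $T\supseteq K$ were not fatal. Restrict a colouring witnessing this to $G+K$ and the other tests. The cluster $K$ can be bad only if $T$ was failed. Hence $\mathrm{def}(G+K,\mathcal T_{\le i^*})\le k-1$, contradicting $i^*\ge\tau(G+K)$.

**Step 3: counting fatal clusters.** A random test contains a uniformly random copy of each small cluster. So at most a proportion $\kappa$ of the copies of each type are fatal. For the three types other than the triangle, the total weight $\sum p^{e(K)}$ of fatal copies is therefore $O(m^5\kappa)=O(N\kappa/L)$.

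For a pair $xy$, let $\rho(xy)$ be the proportion of triangles through it that are fatal. Conditioning on the spine of a test gives
$$\kappa\ge\operatorname{avg}_{xy}\bigl(1-(1-\rho(xy))^L\bigr)\ge\tfrac12\operatorname{avg}_{xy}\min\{1,L\rho(xy)\}.$$
So at most $\kappa n^2$ pairs have $\rho\ge1/L$. These pairs span $O(\kappa^{3/2}n^3)$ triangles. The other pairs lie in $O(\kappa n^3/L)$ fatal triangles in total.

Substituting in (4) and using (5),
$$\mathbb P\bigl(\tau_k(G)-\tau_{k-1}(G)>s\bigr)=O\Bigl(\frac Nk\Bigl(s^{-3/2}+\frac1{sL}\Bigr)\Bigr).$$

**Step 4: summing.** Sum over $0\le s\le t$, using the trivial bound $1$ for $s\le(N/k)^{2/3}$. This yields
$$\mathbb E[\tau_k(G)-\tau_{k-1}(G)]=O\Bigl((N/k)^{2/3}+\frac{N\log n}{kL}\Bigr).$$
Summing over $2b<k\le k_1$ gives
$$\mathbb E[\tau_{k_1}(G)-\tau_{2b}(G)]=O\bigl(N^{2/3}k_1^{1/3}+N\log^2n/L\bigr).$$
On the event in the lemma, this difference equals $t+1$. Markov's inequality finishes the proof. ∎

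## 8. Proof of Proposition 4

Let $u>0$ be a constant, small in terms of $\alpha$ and $\gamma$, and put $\eta=u^4$. For $i=1,2$, take a list $\mathcal T_i$ of $t_i$ independent random $L_i$-tests, where
$$t_1=uN,\qquad t_2=m^{5.72},\qquad L_i=N\log^3n/t_i.$$
We construct a colouring that passes almost all these tests, and then apply Lemma 9 twice.

### 8.1 The tests

Let $Z$ be the union of all tests. Let $\Gamma_i$ be the set of edges prescribed red by $\mathcal T_i$, and let $\Gamma=\Gamma_1\cup\Gamma_2$. Chernoff bounds give, a.a.s.,
$$\Delta(Z)\le m\log^4n,\qquad \Delta(\Gamma_1)\le7um,\qquad \Delta(\Gamma_2)\le7m^{0.72}.$$
We also have, a.a.s.:

- **(Z1)** At most $m^3$ tests share an edge with another test.
- **(Z2)** At most $m^{4.1}$ short cycles of $Z$ contain a cherry of $\Gamma$.

To see this, put $\rho=m^{-4}\log^3n$, so that $L_i/n\le\rho$. A fixed forest with $k\le3$ edges lies in $O(\sum_it_iL_i^k/n^{k+1})=O(\rho^k)$ tests in expectation. The expected count in (Z1) is therefore $O(n^2\rho^2)$.

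The red edges of one test form a matching. So the edges of a cycle counted in (Z2) can be partitioned into at least two forests lying in distinct tests. The expected count is $O(n^4\rho^4)$. Markov's inequality gives both assertions. Fix tests with all these properties.

### 8.2 Closing the prescribed red edges

Start the exploration of Section 4 with this $Z$. To *close* a graph $S\subseteq Y$, proceed in rounds. In each round, probe all unprobed slots on cherries of the current $S$, and then add the edges found to $S$. Stop when no edge is added.

Suppose that initially $\Delta(S)\le d$, where $m^{1/2}\le d\le m/1000$. We claim that a.a.s. the process ends with $\Delta(S)\le3d$.

Let $\delta_i$ be the maximum degree of the edges added in round $i$, with $\delta_0=d$. While $\Delta(S)\le3d$, at most $9d\delta_in$ slots of round $i+1$ can add an edge at a given vertex. Each succeeds with conditional probability at most $p^2\le4/(mn)$ and adds two edges. So with probability $1-n^{-\omega(1)}$,
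$$\delta_{i+1}\le\delta_i/2+\log^2n.$$
Degrees therefore stay below $2d+2\log^4n\le3d$ for $\log^2n$ rounds. In each of these rounds, the expected number of added edges is multiplied by at most $12dnp^2\le1/2$. Hence the process a.a.s. ends by then, proving the claim.

Now explore in three stages.

1. Close $\Gamma_2$, obtaining $S_2$ with $\Delta(S_2)=O(m^{0.72})$. This uses $O(n^2m^{1.44})$ probes, so it a.a.s. creates $O(m^{5.44})$ cells.
2. Close $S_2\cup\Gamma_1$, obtaining $P$ with $\Delta(P)\le24um$.
3. Apply Lemma 6 with this $P$.

By Lemma 8, (F1) and the hypothesis, $\mathbb E\,\mathrm{opt}_{21N}\Phi^-=O_\gamma(u^4N)$, conditionally on the first two stages. So with probability $1-O_\gamma(u^{1/2})$, the optimum is at most $u^{7/2}N$.

Take an optimal assignment and apply (F3) with $\ell=\lceil21u^{-7/2}\rceil$. Then falsify all unrealised variables and tidy. The cost is now at most $2u^{7/2}N+3m^{5.05}$.

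Let $R\supseteq P$ be the set of locations of true variables. By (F4), $\Delta(R)\le D_0m$, where $D_0=M^{2^\ell}$. Also $R\cap Z=\Gamma$.

### 8.3 Eliminating split cycles

All slots on cherries of $R$ have been probed. By Lemma 5(a) and (Z2), only $O(m^{6.01})$ of these cherries lie in short cycles of $Y$. By Lemma 5(c), a.a.s. at most $m^{5.05}$ slots on cherries of $R$ are missed.

A cell created after Stage 1 has at most one edge in $S_2$. So only $O(m^{5.44})$ cherries of $S_2$ lie in short cycles of $Y$. By Lemma 5(c), the expected number of missed slots on cherries of $S_2$ is $O(m^{4.45})$. A.a.s. there are at most $m^{4.455}$.

In any 4-cycle cell, regard the two edges of the probed cherry as the parents of the two added edges. A *source* is an edge of $R$ that lies in $\Gamma_1\setminus S_2$ or in a triangle cell. By construction and tidiness:

- every edge of $R\setminus S_2$ is a source or descends from one;
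- every edge of $R\setminus P$ is, or descends from, a source in a triangle cell.

We mark sources in two ways.

- For each missed slot whose cherry lies in $R$ but not in $S_2$, mark a source that equals or is an ancestor of an edge of that cherry.
- For each violated realised non-root clause, mark a source in a triangle cell that equals or is an ancestor of an unpinned parent.

Delete all marked sources and their descendants from $R$, obtaining $R'\supseteq S_2$. Colour $R'$ red and the rest of $G\cup Z$ blue.

**Split cycles.** No cell is split. If a parent is blue, then both children are blue. If both parents are red, then no child was deleted and at least one child is red. The latter holds by construction in Stages 1 and 2, and by the second marking rule in Stage 3.

A split cycle not contained in $Y$ gives a missed slot, whose cherry must lie in $S_2$. By Lemma 5(a), any other split cycle is counted in (Z2). So there are at most $m^{4.455}+m^{4.1}\le m^{4.46}$ split cycles.

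**Failed tests.** A test sharing no edge with another fails only if one of its red edges was marked. Such marks come only from missed slots and avoid $S_2$. By (Z1), at most $m^3$ tests of $\mathcal T_2$ and at most $m^{5.06}$ tests of $\mathcal T_1$ fail.

**Monochromatic triangles.** By Lemma 5(d), a.a.s. at most $m^{5.05}$ triangles of $G$ are not cells. By tidiness, a triangle cell has at most one red edge. It is all blue only if its clause was violated or its source was marked. Thus $G$ has at most $2u^{7/2}N+O(m^{5.05})$ monochromatic triangles.

### 8.4 Eliminating monochromatic triangles

Apply Lemma 9 with degree constant $D_0$ and
$$\mathcal B=\mathcal T_2,\qquad \mathcal T=\mathcal T_1,\qquad b=m^{5.06},\qquad k_1=3u^{7/2}N.$$
We have shown that $\mathrm{def}(G,\mathcal T_1)\le k_1$ with probability $1-O_\gamma(u^{1/2})-o(1)$. The error term in the lemma is $O(u^{1/6})+o(1)$.

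So, with probability $1-O_\gamma(u^{1/6})-o(1)$, the union of $G$ and $\mathcal T_2$ has an admissible colouring with at most $2m^{5.06}$ bad small clusters of $G$. This colouring fails at most $m^3$ tests.

Apply Lemma 9 again, now with
$$\mathcal B=\emptyset,\qquad \mathcal T=\mathcal T_2,\qquad b=m^3,\qquad k_1=3m^{5.06}.$$
The error term is $o(1)$, since $4+5.06/3<5.72$. We obtain a colouring of $G$ with red degrees at most $D_0m$, at most $m^{4.46}$ split cycles, and at most $2m^3$ bad small clusters.

Each edge of a cluster that is not small lies in a triangle-connected union of four triangles. Such a union has $4$, $5$ or $6$ vertices and, respectively, at least $6$, $8$ or $9$ edges. The expected number of these unions is $O(m^3)$. So a.a.s. at most $m^{3.1}$ edges lie in clusters that are bad or not small.

Recolour all these clusters according to a fixed valid colouring of $G$. Every triangle lies in one cluster, so the result is valid. By (T2), red degrees grow by $O(m)$ and at most $O(m^{4.1})$ split cycles are created. The total number of split cycles is less than $m^{4.5}=n^{9/10}$.

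The colouring is therefore $D$-good for $D=D_0+O(1)$. It exists with probability $1-O_\gamma(u^{1/6})-o(1)$, which is at least $1-\alpha$ for small $u$ and large $n$. This proves Proposition 4 and completes the proof of Theorem 1. ∎

## References

1. E. Abbe and A. Montanari, On the concentration of the number of solutions of random satisfiability formulas, *Random Structures Algorithms* 45 (2014).
2. Y. Alon, P. Morris and W. Samotij, Two-round Ramsey games on random graphs, arXiv:2305.02725.
3. M. Bayati, D. Gamarnik and P. Tetali, Combinatorial approach to the interpolation method and scaling limits in sparse random graphs, *Ann. Probab.* 41 (2013).
4. G. Carenini, A polynomial scaling window for random $k$-SAT and a proof of the satisfiability conjecture, ECCC TR26-229 (2026).
5. D. Conlon, S. Das, J. Lee and T. Mészáros, Ramsey games near the critical threshold, *Random Structures Algorithms* 57 (2020).
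6. P. Frankl and V. Rödl, Large triangle-free subgraphs in graphs without $K_4$, *Graphs Combin.* 2 (1986).
7. S. Franz and M. Leone, Replica bounds for optimization problems and diluted spin systems, *J. Stat. Phys.* 111 (2003).
8. E. Friedgut, Y. Kohayakawa, V. Rödl, A. Ruciński and P. Tetali, Ramsey games against a one-armed bandit, *Combin. Probab. Comput.* 12 (2003).
9. G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.
10. T. Łuczak, A. Ruciński and B. Voigt, Ramsey properties of random graphs, *J. Combin. Theory Ser. B* 56 (1992).
11. O. Riordan, Random cliques in random graphs and sharp thresholds for $F$-factors, *Random Structures Algorithms* 61 (2022).
12. J. Spencer, Counting extensions, *J. Combin. Theory Ser. A* 55 (1990).
13. The satisfiability conjecture for random $k$-SAT formulas. Human-friendly exposition of the recent OpenAI resolution, arXiv:2611.10139.
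14. The satisfiability threshold for random $K$-SAT and the zero-temperature Mézard–Parisi formula, arXiv:2611.35973.
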